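\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\QC}{\mathrm{QC}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\MS}{\mathrm{ModuliStk}}
\newcommand{\Lie}{\mathrm{Lie}^{\pi}_{\Delta}}
\newcommand{\LieAlgd}{\mathrm{LieAlgd}^{\pi}_{\Delta}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
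\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\sqz}{sqz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Formal Integration without Koszul Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brantner, Magidson and Nuiten have shown that formal moduli stacks under a locally coherent qcqs derived scheme are equivalent to partition Lie algebroids. We give a short proof of this theorem, including its functoriality.

The main step is to show directly that the tangent complex commutes with sifted colimits. We deduce this from a connectivity estimate for cubes of animated rings. The argument needs no finiteness hypotheses on the base and applies under any prestack with deformation theory. The equivalence then follows from the Barr--Beck--Lurie theorem.
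\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A foliation on a smooth complex variety $X$ need not have algebraic leaves, but it always has formal ones. Identifying infinitesimally close points on the same formal leaf produces a quotient
\[
X\longrightarrow Y,
\]
from which the foliation is recovered as the relative tangent bundle $T_{X/Y}\subseteq T_X$. Brantner, Magidson and Nuiten \cite{BMN} extended this correspondence to singular and derived schemes in any characteristic. There the quotients are \emph{formal moduli stacks}, and the foliations are \emph{partition Lie algebroids}.

Their proof has three stages. First, derived adic filtrations on possibly non-connective rings yield a Koszul duality for complete algebras. Next, this duality is used to verify Lurie's axioms for a deformation theory, which classifies deformation functors on Artinian extensions of an affine scheme. Finally, these functors are extended to all rings and glued. Along the way one learns that the tangent complex is monadic.

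In this article, we prove monadicity first. The monad is then identified by the Yoneda lemma, and no Koszul duality, adic filtration, completion of rings or Artinian ring is needed.

The obstacle is that geometric realisations of deformation functors are not computed pointwise. One forms the pointwise realisation and then forces it to preserve pullbacks. We must show that this second step leaves the tangent complex unchanged. That comes down to the convergence of a cobar construction, and hence to one estimate: for suitable $n$-cubes of animated rings $A(-)$ over $B$, the total cofibre of $L_{B/A(-)}$ is $2n$-connective.

\begin{example}
Let $k$ be a field of characteristic $0$, and consider the cube of trivial square-zero extensions
\[
A(S)=k\oplus\bigoplus_{i\in S}k[1],\qquad S\subseteq\{1,\dots,n\}.
\]
Then $L_{k/A(S)}$ is dual to a free graded Lie algebra, and its cogenerators lie in degree $2$. The total cofibre consists of the words in which all $n$ letters occur, so it begins in degree $2n$. Passing to the total fibre costs only $n$ degrees. The remaining $n$ degrees are what makes the cobar construction converge.
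\end{example}

\subsection{Statement of results}
We recall the definitions of \cite{BMN}.

\subsubsection*{Setup}
Fix an animated ring $R$. Let $X$ be a quasi-compact quasi-separated (qcqs) derived $R$-scheme. We assume that $X$ is \emph{locally coherent}: on each affine open $\Spec(B)$, the ring $\pi_0B$ is coherent and the modules $\pi_iB$ are finitely presented. Let $\Coh_X$ be the $\infty$-category of bounded almost perfect complexes, and let
\[
\QC^\vee_X=\Ind(\Coh_X^{\op})\simeq\Fun^{\mathrm{ex}}(\Coh_X,\Sp)
\]
be that of pro-coherent sheaves. A quasi-coherent complex $M$ has a dual $M^\vee=\hom(M,-)$. We put
\[
T_{X/R}=L_{X/R}^\vee,\qquad \cat{Q}_X=(\QC^\vee_X)_{/T_{X/R}[1]}.
\]

\subsubsection*{Partition Lie algebroids}
Let $\Der_X$ be the $\infty$-category of maps $\alpha\colon L_{X/R}[-1]\to M$ with $M$ connective and almost perfect. Duality identifies $\Der_X^{\op}$ with a full subcategory $\cat{D}_X\subseteq\cat{Q}_X$.

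By a \emph{thickening} of $X$ we mean a closed immersion of derived $R$-schemes $X\to Y$ with nilpotent ideal and with $L_{X/Y}$ almost perfect. It determines an object $\cot(Y)=(L_{X/R}[-1]\to L_{X/Y}[-1])$ of $\Der_X$. Conversely, $(M,\alpha)$ determines a square-zero extension $\sqz(M,\alpha)=X_\alpha$, which is a thickening by Lemma \ref{lem:thick}. The universal property of the cotangent complex gives an adjunction
\begin{equation}\label{eq:cotsqz}
\Map_{X/}(X_\alpha,Y)\simeq\Map_{\Der_X}(\cot(Y),(M,\alpha)),
\end{equation}
and hence a monad $(\cot\circ\sqz)^{\op}$ on $\cat{D}_X$. The \emph{partition Lie algebroid monad} is defined in \cite[Definition 3.2]{BMN} as its unique extension to a monad on $\cat{Q}_X$ that preserves sifted colimits. We write $\LieAlgd(X/R)$ for its $\infty$-category of algebras. The existence and uniqueness of this extension will be part of what we prove.

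\subsubsection*{Formal moduli stacks}
A \emph{prestack} is an accessible functor from animated $R$-algebras to spaces. It \emph{has deformation theory} if it preserves limits of Postnikov towers and pullbacks along nilpotent extensions. A map $X\to Y$ of such prestacks is \emph{locally almost of finite presentation}, or \emph{laft}, if
\begin{equation}\label{eq:laft}
\colim_k X(A_k)\longrightarrow X(A_\infty)\times_{Y(A_\infty)}\colim_k Y(A_k)
\end{equation}
is an equivalence for every $n$ and every filtered diagram $(A_k)$ of $n$-truncated algebras with colimit $A_\infty$.

\begin{definition}
Let $X$ be a prestack with deformation theory. A \emph{formal moduli stack} under $X$ is a laft map $X\to Y$ to a prestack with deformation theory which is an equivalence on reduced discrete algebras. These form a full subcategory $\MS_{X/R}$ of prestacks under $X$.
\end{definition}

\subsubsection*{The main theorem}
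Write $X[M]$ for the trivial square-zero extension of the scheme $X$ by a connective complex $M$. The tangent complex $T_{X/Y}\in\QC^\vee_X$ of a formal moduli stack is characterised by
\begin{equation}\label{eq:tangent}
\Omega^\infty T_{X/Y}(M)=\fib\big(\Map_{X/}(X[M],X)\to\Map_{X/}(X[M],Y)\big),\qquad M\in\Coh_{X,\geq0}.
\end{equation}
The following is the main theorem of \cite{BMN} (Theorem 1.7 there), together with the construction of the monad in its statement.

\begin{theorem}[Brantner--Magidson--Nuiten]\label{thm:main}
Let $X$ be a locally coherent qcqs derived scheme over an animated ring $R$.
\begin{enumerate}
\item The monad $(\cot\circ\sqz)^{\op}$ on $\cat{D}_X$ has a unique extension to a monad on $\cat{Q}_X$ preserving sifted colimits.
\item The functor $Y\mapsto(T_{X/Y}[1]\to T_{X/R}[1])$ lifts to an equivalence
\[
\MS_{X/R}\xrightarrow{\ \simeq\ }\LieAlgd(X/R).
\]
\item These equivalences are natural in laft maps $f\colon X'\to X$. They carry the formal completion $Y\mapsto Y^\wedge_{X'}$ to a functor $f^\sharp$ given on underlying pro-coherent sheaves by
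\[
f^\sharp\mathfrak{g}=f^*\mathfrak{g}\times_{(f^*L_{X/R})^\vee[1]}T_{X'/R}[1].
\]
On affine schemes, $f^\sharp$ is the base change functor characterised in \cite[Section 3.2]{BMN}.
\end{enumerate}
\end{theorem}

The heart of the proof is the following statement. Here $\QC^\vee_X$ and $T_{X/Y}$ are defined pointwise, as in Section \ref{sec:stacks}.

\begin{theorem}\label{thm:prestack}
Let $X$ be any prestack with deformation theory. Then $\MS_{X/R}$ admits sifted colimits. The functor $T_{X/-}\colon\MS_{X/R}\to\QC^\vee_X$ preserves them and is conservative.
\end{theorem}

Section \ref{sec:affine} proves the analogous statement at a single point. Section \ref{sec:stacks} assembles the points, and Section \ref{sec:integration} deduces Theorem \ref{thm:main}. The standard facts we use are stated in Appendix \ref{app:facts}. No result of \cite{BMN} or \cite{BM} is used. We do not reprove the separate Koszul equivalence for complete rings in \cite[Theorem 1.10]{BMN}, as our argument bypasses it.

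Our proof is related to earlier work as follows.
\begin{enumerate}[label=(\alph*)]
\item In characteristic $0$, the theorem goes back to Lurie \cite{DAGX} and Pridham \cite{Pri} over a point, and to Hennion \cite{Hen} and Nuiten \cite{Nui} over an affine base. The case of a point in arbitrary characteristic is due to Brantner--Mathew \cite{BM}. Describing Lie algebroids by the monadicity of the tangent complex is the approach of Gaitsgory--Rozenblyum \cite[Chapter 8]{GR}, whose proof of monadicity is specific to characteristic $0$.

\item Marlasca Aparicio \cite{Mar} classifies deformation functors on nilpotent, not necessarily Artinian, extensions of a field. We use the same kind of test objects. Her theorem contains our Theorem \ref{thm:sifted} for accessible functors when $B$ is a field and $R$ is discrete. It is proved through Koszul duality for each order of nilpotence.

\item The cobar argument in Section \ref{sec:affine} is modelled on the Eilenberg--Moore spectral sequence \cite{Rec,Dwy}. Proposition \ref{prop:cube} is an animated counterpart of a case of the higher dual Blakers--Massey theorem of Ching--Harper \cite{CH1}, who use such estimates to commute Quillen homology with totalisations in \cite{CH2}. That $\cot\circ\sqz$ preserves certain finite totalisations is also an ingredient of \cite{BM,BMN}. What appears to be new is the direct passage from such an estimate to Theorem \ref{thm:sifted}.

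\item Proposition \ref{prop:pointwise} replaces the Kan extension and gluing arguments of \cite[Section 5]{BMN}. The finiteness criterion in Proposition \ref{prop:laft} is modelled on \cite[Chapter 1, \S9]{GR}. Versions of Lemma \ref{lem:tower}, Corollary \ref{cor:zariski}, Lemma \ref{lem:thick} and Appendix \ref{app:procoh} are known from \cite{DAGX,GR,Gai,BMN}. We include proofs of all of them.
\end{enumerate}

\subsection{Conventions}
Grading is homological, and $\hom$ denotes a mapping spectrum. A map is a \emph{surjection} if it is surjective on $\pi_0$. A surjection of animated rings is a \emph{nilpotent extension} if its kernel on $\pi_0$ is a nilpotent ideal. Nilpotent extensions are stable under composition and pullback.

We write $\cat{A}$ for the $\infty$-category of truncated (that is, eventually coconnective) animated $R$-algebras. Auxiliary functors take values in the spaces $\cat{S}$ or spectra $\Sp$ of a larger universe, in which $\cat{A}$ is small. Proposition \ref{prop:laft} checks that the prestacks we construct are small-valued and accessible.

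\section{Tangent complexes of deformation functors}\label{sec:affine}

Fix $B\in\cat{A}$. Let $\cat{N}_B\subseteq\cat{A}_{/B}$ be the full subcategory of nilpotent extensions $A\to B$. It has finite products and pullbacks along surjections. We write $\Mod^b_B$ for the bounded $B$-modules.

\subsection{Elementary extensions}
Given $N\in\Mod^b_{B,\geq0}$ and a map $\eta\colon A\to B\oplus N[1]$ in $\cat{N}_B$, form the pullback along the zero section
\begin{equation}\label{eq:elem}
A_\eta=A\times_{B\oplus N[1]}B.
\end{equation}
We call $A_\eta\to A$ an \emph{elementary extension} by $N$.

\begin{lemma}\label{lem:tower}
Let $A'\to A$ be a surjection in $\cat{N}_B$. Suppose that $A'$, $A$ and $B$ are $n$-truncated and that $I=\ker(\pi_0A'\to\pi_0B)$ satisfies $I^m=0$. Then $A'\to A$ is a composite of $(n+1)m$ elementary extensions by $n$-truncated modules. For fixed $m$ and $n$, this decomposition is functorial in $A'\to A\to B$.
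\end{lemma}

\begin{proof}
Suppose that $J=\fib(A'\to A)$ is $k$-connective, and put $N=(\pi_kJ/I\pi_kJ)[k]$. By \ref{fact:hurewicz}, we have $\tau_{\leq k+1}(B\otimes_AL_{A/A'})\simeq N[1]$. The truncation map classifies an $A'$-linear derivation $\eta\colon A\to B\oplus N[1]$, and so gives a factorisation $A'\to A_\eta\to A$.

On fibres over $A$, this induces the quotient map $J\to N$, up to sign. Hence the fibre of $A'\to A_\eta$ is $k$-connective, its $\pi_k$ is $I\pi_kJ$, and its higher homotopy groups are those of $J$. Performing this step $m$ times for each of $k=0,\dots,n$ kills the fibre. No choices were made.
\end{proof}

\begin{definition}
A \emph{deformation functor} is a functor $F\colon\cat{N}_B\to\cat{S}$ which preserves the terminal object and pullbacks along surjections. We write $\Def_B$ for their $\infty$-category.
\end{definition}

For $F\in\Def_B$ and $M$ connective we have $F(B\oplus M)\simeq\Omega F(B\oplus M[1])$. So $M\mapsto F(B\oplus M)$ is reduced and excisive \cite[1.4.2.13]{HA}. It therefore extends uniquely to an exact functor
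\[
TF\in\cat{E}_B:=\Fun^{\mathrm{ex}}(\Mod^b_B,\Sp),\qquad \Omega^\infty TF(M)=F(B\oplus M)\quad\text{for }M\text{ connective}.
\]

\begin{corollary}\label{cor:devissage}\leavevmode
\begin{enumerate}
\item A functor $\cat{N}_B\to\cat{S}$ is a deformation functor if and only if it preserves finite products and the pullbacks \eqref{eq:elem}.
\item The functor $T\colon\Def_B\to\cat{E}_B$ is conservative. If $TF$ has small values, then so does $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
A pullback of an elementary extension is elementary. So a functor preserving the squares \eqref{eq:elem} preserves all pullbacks along elementary extensions, and (1) follows from Lemma \ref{lem:tower}. For (2), apply that lemma to $A\to B$ and induct, using $F(A_\eta)\simeq\fib(F(A)\to\Omega^\infty TF(N[1]))$.
\end{proof}

\subsection{A connectivity estimate for cubes}
We first recall a formula for the cotangent complex. For a surjection $A\to B$, let $J_A$ be the augmentation ideal of the augmented $B$-algebra $C=B\otimes_AB$. It is $1$-connective. Base change gives $L_{B/A}\simeq B\otimes_CL_{C/B}$.

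As a functor of the augmented algebra $C$, the right-hand side preserves colimits and sends $\LSym_B(V)$ to $V$. Applying it to the monadic bar resolution of $C$ gives an equivalence, natural in $A$,
\begin{equation}\label{eq:bar}
L_{B/A}\simeq\big|\,[k]\mapsto\LSym_+^{\circ k}(J_A)\,\big|,\qquad\text{where }\LSym_+=\bigoplus_{r\geq1}\LSym^r_B.
\end{equation}

A \emph{cube} is a functor on the poset of subsets of a fixed finite set. For a cube of modules $Z$ and a subset $S$, let
\[
c_S(Z)=\cofib\Big(\colim_{S'\subsetneq S}Z(S')\to Z(S)\Big)
\]
be the total cofibre of the corresponding face. In particular $c_\emptyset(Z)=Z(\emptyset)$.

For a module $M$, let $M\langle S\rangle$ be the cube which is constant at $M$ on the supersets of $S$ and zero elsewhere. Then $c_{S'}(M\langle S\rangle)$ is $M$ for $S'=S$ and zero otherwise. If $S$ is minimal with $Z(S)\neq0$, then $c_S(Z)=Z(S)$, and we may pass to the cofibre of $Z(S)\langle S\rangle\to Z$. Iterating, we see that
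\begin{equation}\label{eq:cells}
\text{every cube $Z$ is a finite iterated extension of the cubes $c_S(Z)\langle S\rangle$.}
\end{equation}

\begin{definition}
A cube of $B$-modules $Z$ is \emph{steep} if $c_S(Z)$ is $2|S|$-connective for all $S$.
\end{definition}

\begin{lemma}\label{lem:steep}
Steep cubes are closed under colimits, extensions, retracts, vertexwise tensor products and the vertexwise functors $\LSym^r_B$.
\end{lemma}

\begin{proof}
The first three assertions hold because $c_S$ preserves colimits. Tensor products are handled by \eqref{eq:cells} and the formula
\[
M\langle S\rangle\otimes M'\langle S'\rangle\simeq(M\otimes M')\langle S\cup S'\rangle.
\]
By \eqref{eq:cells}, steep cubes have connective vertices. The filtration in \ref{fact:sym} now shows that the steep cubes all of whose symmetric powers are steep are closed under extensions. So it suffices to treat $M\langle S\rangle$ with $M$ a $2|S|$-connective module. For $r\geq1$ we have $\LSym^r(M\langle S\rangle)\simeq\LSym^r(M)\langle S\rangle$, and $\LSym^r(M)$ is $2|S|$-connective by \ref{fact:sym}. For $r=0$ we get the steep cube $B\langle\emptyset\rangle$.
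\end{proof}

\begin{proposition}\label{prop:cube}
Let $A$ be a cube in $\cat{N}_B$. Suppose that, on underlying $R$-modules, $c_S(A)$ is $1$-connective for $|S|=1$ and zero for $|S|\geq2$. Then the cube $L_{B/A}$ is steep.
\end{proposition}

\begin{proof}
The cube $B\otimes_AB$ is the realisation of a simplicial cube of left $B$-modules with terms
\[
Z_k=B\otimes_RA^{\otimes_Rk}\otimes_RB.
\]
By \eqref{eq:cells}, $Z_k$ is an iterated extension of cubes
\[
\big(B\otimes_Rc_{S_1}(A)\otimes_R\dots\otimes_Rc_{S_k}(A)\otimes_RB\big)\langle S\rangle,\qquad S=S_1\cup\dots\cup S_k,\quad|S_i|\leq1.
\]
The module in brackets is $|S|$-connective, and $k\geq|S|$. Hence $Z_k[k]$ is steep.

The $k$-th graded piece of the skeletal filtration of $|Z_\bullet|$ is a retract of $Z_k[k]$. So $B\otimes_AB$ is steep, and so is its retract $J_A$. Now apply \eqref{eq:bar} and Lemma \ref{lem:steep}.
\end{proof}

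\subsection{Sifted colimits}

\begin{theorem}\label{thm:sifted}
The $\infty$-category $\Def_B$ admits sifted colimits, and $T\colon\Def_B\to\cat{E}_B$ preserves them.
\end{theorem}

\begin{proof}
Let $\cat{P}$ be the $\infty$-category of functors $\cat{N}_B\to\cat{S}$ preserving finite products. Sifted colimits in $\cat{P}$ are computed pointwise. The corepresentable functors $h_A$ generate $\cat{P}$ under sifted colimits and satisfy $h_A\sqcup h_{A'}\simeq h_{A\times_BA'}$ \cite[\S5.5.8]{HTT}. By Corollary \ref{cor:devissage}, $\Def_B$ is the localisation of $\cat{P}$ at the maps
\[
u_\eta\colon h_A\sqcup_{h_{B\oplus N[1]}}h_B\longrightarrow h_{A_\eta}.
\]
Write $\ell\colon\cat{P}\to\Def_B$ for the localisation functor.

Fix $M\in\Mod^b_{B,\geq0}$. For $G\in\cat{P}$, the pointed spaces $G(B\oplus M[n])$ form a prespectrum. Let
\[
\partial G=\colim_n\Sigma^{\infty-n}G(B\oplus M[n])
\]
be the associated spectrum. Then $\partial\colon\cat{P}\to\Sp$ preserves sifted colimits, and $\partial F=TF(M)$ for $F\in\Def_B$. Colimits in $\Def_B$ are obtained by applying $\ell$ to colimits in $\cat{P}$. It therefore suffices to show that $\partial$ inverts every map inverted by $\ell$.

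\medskip\noindent\emph{Reduction to the maps $u_\eta$.}
Let $W$ be the class of maps $u$ such that $\partial(u\sqcup G)$ is an equivalence for all $G\in\cat{P}$. It contains the equivalences, satisfies two-out-of-three, and is closed under sifted colimits of arrows. It is closed under finite coproducts, because $u\sqcup v=(u\sqcup\mathrm{id})\circ(\mathrm{id}\sqcup v)$. Hence it is closed under all colimits of arrows, and in particular under cobase change.

So $W$ is strongly saturated, and by \cite[5.5.4.15]{HTT} we need only show that $u_\eta\in W$. For this we may take $G=h_C$. But $u_\eta\sqcup h_C$ is again of the form $u_\eta$, with $A\times_BC$ in place of $A$. It remains to prove that $\partial u_\eta$ is an equivalence.

\medskip\noindent\emph{The cobar construction.}
Write $A'=B\oplus N[1]$. Let $A'^{\,\Delta^1_k}$ denote the power of $A'$ in $\cat{N}_B$ by the set of $k$-simplices of $\Delta^1$. Consider the cobar construction, coaugmented by $A^{-1}=A_\eta$:
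\[
A^k=A\times_{A'}A'^{\,\Delta^1_k}\times_{A'}B\simeq A\times_BA'\times_B\dots\times_BA'\qquad(k\text{ copies of }A').
\]
Since $h$ sends finite products to coproducts, $h_{A^\bullet}$ is the bar construction computing the domain of $u_\eta$. Thus $\partial u_\eta$ is the map $|\partial h_{A^\bullet}|\to\partial h_{A^{-1}}$. Moreover
\[
\partial h_{A^k}=\hom_B(V^k,M),\qquad V^k=B\otimes_{A^k}L_{A^k/R}\simeq\fib(L_{B/R}\to L_{B/A^k}).
\]
Let $\Tot_n$ denote the limit over $\Delta_{\leq n}$, and put $K_n=\fib(V^{-1}\to\Tot_nV^\bullet)$. As $\Tot_n$ is a finite limit, we get
\[
\cofib(\partial u_\eta)\simeq\colim_n\hom_B(K_n,M).
\]
Since $M$ is bounded, this colimit vanishes once we know that $K_n$ is $n$-connective.

\medskip\noindent\emph{Convergence.}
A coaugmented cosimplicial module $U^\bullet$ has a coface cube $S\mapsto U^{|S|-1}$, indexed by the subsets of $[n]=\{0,\dots,n\}$. By \cite[1.2.4.17]{HA}, its total cofibres for $S\neq\emptyset$ are
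\[
c_S(U)\simeq\fib\big(U^{-1}\to\Tot_{|S|-1}U^\bullet\big)[\,|S|\,].
\]
For $U=A$ and $|S|=1$ this is $N[1]$. For $|S|\geq2$ it vanishes: since $\Delta^1$ is $1$-skeletal, we have $\Tot_jA^\bullet\simeq A\times_{A'}B$ for all $j\geq1$.

Proposition \ref{prop:cube} therefore shows that $c_{[n]}(L_{B/A})$ is $(2n+2)$-connective. The constant cube $L_{B/R}$ has zero total cofibre, so
\[
K_n\simeq c_{[n]}(V)[-n-1]\simeq c_{[n]}(L_{B/A})[-n-2]
\]
is $n$-connective.
\end{proof}

\section{Formal moduli stacks, point by point}\label{sec:stacks}

A functor $Y\colon\cat{A}\to\cat{S}$ will be said to \emph{have deformation theory} if it preserves pullbacks along nilpotent extensions. The formula $Y(A)=\lim_nY(\tau_{\leq n}A)$ identifies such functors with functors on all animated $R$-algebras which preserve Postnikov limits and these pullbacks. Indeed, a pullback of $n$-truncations agrees with the original pullback in degrees below $n$. We use this identification without comment.

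A \emph{point} of $Y$ is a pair $(B,y)$ with $B\in\cat{A}$ and $y\in Y(B)$. It defines a deformation functor and a tangent complex
\[
Y_y(A)=Y(A)\times_{Y(B)}\{y\},\qquad T_yY=T(Y_y)\in\cat{E}_B.
\]
A map $u\colon B\to B'$ induces functors
\begin{align*}
u^*\colon\Def_B&\to\Def_{B'},&(u^*F)(A')&=F(A'\times_{B'}B),\\
u^*\colon\cat{E}_B&\to\cat{E}_{B'},&(u^*E)(M)&=E(u_*M).
\end{align*}
They commute with $T$, and $u^*Y_y\simeq Y_{u(y)}$.

Throughout this section, $X$ is a prestack with deformation theory. Taking limits over its points, we put
\[
\Def_X=\lim_{(B,x)}\Def_B,\qquad\cat{E}_X=\lim_{(B,x)}\cat{E}_B.
\]
The complexes $T_xX$ define $\bT_X\in\cat{E}_X$. A map $y\colon X\to Y$ to a functor with deformation theory gives
\[
y^*\bT_Y=(T_{y(x)}Y)_x,\qquad T_{X/Y}=\fib(\bT_X\to y^*\bT_Y).
\]
An exact functor is \emph{finitary} if it has small values and preserves colimits of small filtered diagrams of uniformly bounded objects. We let $\QC^\vee_X\subseteq\cat{E}_X$ consist of the pointwise finitary objects. It is closed under small colimits and finite limits. For locally coherent qcqs schemes, Appendix \ref{app:procoh} identifies it with the $\infty$-category in the introduction.

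\subsection{Nil-isomorphisms}
Put $Y_{\inf}(A)=\colim_IY(\pi_0A/I)$, where $I$ runs over the directed poset of nilpotent ideals of $\pi_0A$. Call $X\to Y$ a \emph{nil-isomorphism} if $X_{\inf}\to Y_{\inf}$ is an equivalence. Let $\Nil_X$ be the $\infty$-category of nil-isomorphisms $y\colon X\to Y$ such that $Y$ has deformation theory.

\begin{proposition}\label{prop:pointwise}
The functor $Y\mapsto(Y_{y(x)})_x$ is an equivalence from $\Nil_X$ to the $\infty$-category of objects of $\Def_X$ under $(X_x)_x$.
\end{proposition}

\begin{proof}
Let $\cat{N}\subseteq\Fun(\Delta^1,\cat{A})$ be the full subcategory of nilpotent extensions, with source and target functors $s,t\colon\cat{N}\to\cat{A}$. The functor $t$ is a cartesian fibration with fibres $\cat{N}_B$. A surjection in a fibre will be called a \emph{vertical surjection}.

By straightening and \cite[3.3.4.3]{HTT}, an object of $\Def_X$ is a map $G\to t^*X$ in $\Fun(\cat{N},\cat{S})$ whose fibres over the points of $X$ are deformation functors compatible with cartesian arrows. These conditions are equivalent to the following:
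\begin{enumerate}[label=(\roman*)]
\item $G(B\to B)\to X(B)$ is an equivalence for all $B$;
\item $G$ preserves pullbacks along vertical surjections.
\end{enumerate}
Indeed, a cartesian arrow covering $B\to B'$ comes from pulling back a vertical surjection $(A'\to B')\to(B'\to B')$ along $(B\to B)\to(B'\to B')$. So, given (i), condition (ii) contains both the fibrewise condition and the compatibility. The converse follows by factoring any map of $\cat{N}$ into a map in a fibre followed by a cartesian arrow.

The object $(X_x)_x$ corresponds to $s^*X\to t^*X$. The functor $B\mapsto(B\to B)$ is right adjoint to $t$, so a map $G\to t^*X$ is determined by its restriction to the objects $(B\to B)$. Hence the target of our functor is the $\infty$-category of maps $s^*X\to G$ which are equivalences on these objects and for which $G$ satisfies (ii). In these terms our functor is
\[
\Phi(Y)=s^*Y\times_{t^*Y}t^*X.
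\]

We claim that left Kan extension $s_!$ is an inverse. Fix an object $(A'\to B')$ and a map $A'\to A$. The space of extensions to a map $(A'\to B')\to(A\to\pi_0A/I)$ is contractible if $I$ contains the image of $\ker(\pi_0A'\to\pi_0B')$, and is empty otherwise. By cofinality,
\[
s_!G(A)\simeq\colim_IG(A\to\pi_0A/I).
\]
Thus $s_!$ preserves finite limits, $s_!s^*Y\simeq Y$ and $s_!t^*Y\simeq Y_{\inf}$. For $Y\in\Nil_X$ we obtain
\[
s_!\Phi(Y)\simeq Y\times_{Y_{\inf}}X_{\inf}\simeq Y.
\]

Conversely, let $G$ be as above and put $Y=s_!G$. We check three things.

First, $Y_{\inf}(A)$ is the colimit of $G(\pi_0A/I\to\pi_0A/I')$ over pairs $I\subseteq I'$. The pairs with $I=I'$ are cofinal, so $X_{\inf}\simeq Y_{\inf}$.

Second, let $A=A_0\times_{A_{01}}A_1$ with $A_0\to A_{01}$ a nilpotent extension. Let $C_1$ and $C_{01}$ be quotients of $\pi_0A_1$ and $\pi_0A_{01}$ by nilpotent ideals, chosen so that the given map induces $C_1\to C_{01}$. Then
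\[
(A\to C_1)\simeq(A_0\to C_{01})\times_{(A_{01}\to C_{01})}(A_1\to C_1)
\]
is a pullback along a vertical surjection. The pairs $(C_1,C_{01})$ form a directed poset, which maps cofinally to the posets of nilpotent ideals of all four rings. Applying $G$ and taking the colimit shows that $Y$ has deformation theory.

Third, for $(A\to B)\in\cat{N}$ and $C=\pi_0B/I$ we have a pullback along a vertical surjection
\[
(A\to B)\simeq(A\to C)\times_{(B\to C)}(B\to B).
\]
Applying $G$ and taking the colimit over $I$ gives a natural equivalence $G(A\to B)\simeq Y(A)\times_{Y(B)}X(B)$. That is, $G\simeq\Phi(Y)$ under $s^*X$.
\end{proof}

\begin{corollary}\label{cor:nil}
The $\infty$-category $\Nil_X$ admits sifted colimits. The functor $T_{X/-}\colon\Nil_X\to\cat{E}_X$ preserves them and is conservative.
\end{corollary}

\begin{proof}
The transition functors $u^*\colon\Def_B\to\Def_{B'}$ preserve sifted colimits. Indeed, those on the $\cat{E}_B$ do, and $T$ preserves and detects sifted colimits by Theorem \ref{thm:sifted} and Corollary \ref{cor:devissage}. So $\Def_X$ has sifted colimits, computed pointwise. The functor $T\colon\Def_X\to\cat{E}_X$ preserves them and is conservative. As sifted diagrams are weakly contractible, these properties persist when we pass to objects under $(X_x)_x$ and take the fibre of the map from $\bT_X$.
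\end{proof}

\subsection{Finiteness}

\begin{proposition}\label{prop:laft}\leavevmode
\begin{enumerate}
\item If $X\to Y$ is a laft map of prestacks with deformation theory, then $T_{X/Y}$ is finitary.
\item $\MS_{X/R}$ is the full subcategory of $\Nil_X$ on those $Y$ for which $T_{X/Y}$ is finitary.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply \eqref{eq:laft} to diagrams $B\oplus M_k$ and take fibres over a point of $X(B)$. Applying \eqref{eq:laft} to $A_{\red}=\colim_I\pi_0A/I$ shows that a formal moduli stack is a nil-isomorphism. This gives one inclusion in (2).

Now let $Y\in\Nil_X$ with $T_{X/Y}$ finitary. Let $A_\bullet$ be a diagram of $n$-truncated algebras indexed by a small directed poset $K$. Write $\gamma(A_\bullet)\colon P(A_\bullet)\to P'(A_\bullet)$ for the map \eqref{eq:laft}.

\medskip\noindent\emph{Step 1: removing nilpotent ideals.}
Call a map of such diagrams $A'_\bullet\to A_\bullet$ \emph{good} if it exhibits $\gamma(A'_\bullet)$ as a base change of $\gamma(A_\bullet)$.

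A projection $B_\bullet\oplus N_\bullet\to B_\bullet$ is good. To see this, take fibres over a point of $P(B_\bullet)$, represented by $x\in X(B_j)$. The resulting map is $\Omega^\infty$ of
\[
\colim_{k\geq j}T_xX(N_k)\longrightarrow T_xX(N_\infty)\times_{T_{y(x)}Y(N_\infty)}\colim_{k\geq j}T_{y(x)}Y(N_k),
\]
which is an equivalence because $T_{X/Y}$ is finitary.

By cancellation, zero sections $B_\bullet\to B_\bullet\oplus N_\bullet$ are good. Both $P$ and $P'$ preserve levelwise pullbacks of the form \eqref{eq:elem}, so diagrams of elementary extensions are good.

Let $\Lambda$ be the directed poset of compatible families of ideals $I_k\subseteq\pi_0A_k$ with $I_k^m=0$ for some $m$ independent of $k$. By the functoriality in Lemma \ref{lem:tower}, the map $A_\bullet\to\pi_0A_\bullet/I_\bullet$ is good for each $I\in\Lambda$. Put $C_I=\colim_k\pi_0A_k/I_k$.

Every nilpotent ideal of $\pi_0A_k$ is the $k$-th member of the family that it generates. Taking the colimit over $\Lambda$, we therefore find that $\gamma(A_\bullet)$ is a base change of
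\begin{equation}\label{eq:reduced}
\colim_kX_{\inf}(A_k)\longrightarrow\colim_\Lambda X(C_I)\times_{\colim_\Lambda Y(C_I)}\colim_kY_{\inf}(A_k).
\end{equation}

\noindent\emph{Step 2: the map $X\to Y$ is laft.}
Since $X_{\inf}\simeq Y_{\inf}$, it suffices to show that
\begin{equation}\label{eq:dagger}
\colim_\Lambda X(C_I)\xrightarrow{\ \simeq\ }\colim_\Lambda Y(C_I).
\end{equation}
On reduced discrete rings we have $X=X_{\inf}\simeq Y_{\inf}=Y$. If $A_\infty$ is reduced and discrete, then every $C_I$ equals $A_\infty$. So \eqref{eq:dagger} holds and $\gamma(A_\bullet)$ is an equivalence in this case.

In general, the $\Lambda$-indexed diagram $(C_I)$ has colimit $(A_\infty)_{\red}$. Applying the case just proved to this diagram gives \eqref{eq:dagger}.

\medskip\noindent\emph{Step 3: the functor $Y$ is a prestack.}
Each $Y_{y(x)}$ has small values by Corollary \ref{cor:devissage}. Hence so do $\Phi(Y)$ and $Y\simeq s_!\Phi(Y)$.

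Choose an uncountable regular cardinal $\kappa$ such that $X$ preserves $\kappa$-filtered colimits, and let $K$ be $\kappa$-directed. The functors $T_yY$ preserve uniformly bounded $\kappa$-filtered colimits. For points coming from $X$, this follows from the same property of $T_xX$ and $T_{X/Y}$.

Now repeat Step 1 for the map $Y\to\ast$. There we need only points of $\colim_kY(\pi_0A_k/I_k)$ which come from $X$, because every such point does so after enlarging $I$. We find that $\colim_kY(A_k)\to Y(A_\infty)$ has contractible fibre over each point at which
\[
\colim_kY_{\inf}(A_k)\longrightarrow\colim_\Lambda Y(C_I)
\]
has contractible fibre. By \eqref{eq:dagger} and the nil-isomorphism, the last map is the colimit over $\Lambda$ of the equivalences $\colim_kX(\pi_0A_k/I_k)\to X(C_I)$. So $Y$ preserves $\kappa$-filtered colimits of $n$-truncated algebras. Countable limits commute with $\kappa$-filtered colimits, and hence $A\mapsto\lim_nY(\tau_{\leq n}A)$ is accessible.
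\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prestack}]
Combine Corollary \ref{cor:nil} with Proposition \ref{prop:laft}, using that finitary objects are closed under small colimits.
\end{proof}

\begin{corollary}\label{cor:zariski}
If $X$ is a Zariski sheaf, then so is every formal moduli stack $Y$ under $X$.
\end{corollary}

\begin{proof}
Let $a_1,\dots,a_r$ generate the unit ideal of an animated $R$-algebra $A$. For an $A$-algebra $C$, put
\[
\check Y(C)=\lim_{\emptyset\neq S\subseteq\{1,\dots,r\}}Y(C[a_S^{-1}]),\qquad a_S=\prod_{i\in S}a_i.
\]
Localisation preserves truncations, filtered colimits, reducedness and pullbacks along nilpotent extensions. As the limit is finite, $X\simeq\check X\to\check Y$ is a formal moduli stack over the ground ring $A$.

At a point $x$ of $X$, the map $Y\to\check Y$ induces
\[
T_{y(x)}Y(M)\longrightarrow\lim_ST_{y(x)}Y(M[a_S^{-1}]).
\]
This is an equivalence because $T_{y(x)}Y$ is exact. By conservativity, $Y(A)\simeq\check Y(A)$.
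\end{proof}

\section{Integrating partition Lie algebroids}\label{sec:integration}

From now on, $X$ is a locally coherent qcqs derived $R$-scheme. We use Appendix \ref{app:procoh} to view objects of $\cat{E}_X$ as exact functors on bounded quasi-coherent complexes. Then $\bT_X=\hom(L_{X/R},-)$, and its restriction to $\Coh_X$ is $T_{X/R}$. By Lemma \ref{lem:coh}, $\cat{Q}_X$ is the $\infty$-category of maps $E\to\bT_X[1]$ with $E$ finitary.

For a connective complex $M$, we have $M^\vee\simeq\colim_n(\tau_{\leq n}M)^\vee$ in $\cat{E}_X$. The Yoneda lemma gives
\[
\Map(M^\vee,E)\simeq\lim_n\Omega^\infty E(\tau_{\leq n}M).
\]
In particular, duality is fully faithful on $\Der_X^{\op}$.

\subsection{Free objects}

\begin{lemma}\label{lem:thick}
Every thickening of $X$ is a formal moduli stack. For $(M,\alpha)\in\Der_X$, the map $X\to X_\alpha$ is a thickening.
\end{lemma}

\begin{proof}
Let $X\to Y$ be a thickening. For a discrete ring $C$, the map $X(C)\to Y(C)$ is injective, and each element of $Y(C)$ lifts modulo a nilpotent ideal. So $X\to Y$ is a nil-isomorphism. Since $T_{X/Y}=L_{X/Y}^\vee$ is finitary, Proposition \ref{prop:laft} applies.

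The second assertion is local, so let $A\to B$ be a square-zero extension by a connective almost perfect $B$-module $M$. We first show that $B$ is almost perfect over $A$.

Let $\cat{K}_n$ be the class of $A$-modules which are finite iterated extensions of $n$-connective almost perfect $B$-modules. We claim that each $V\in\cat{K}_n$ receives a map $A[n]^{\oplus r}\to V$ with cofibre in $\cat{K}_{n+1}$. If $V$ is an $n$-connective almost perfect $B$-module, choose generators of $\pi_nV$ and use $\cofib(A\to B)=M[1]$. For an extension of two modules with this property, lift the map to the quotient and add the map to the submodule. This proves the claim.

Starting from $B\in\cat{K}_0$, we obtain a cell structure on $B$ with finitely many $A$-cells in each degree. So $B$ is almost perfect over $A$, and $J_A$ is a $1$-connective almost perfect $B$-module. By \ref{fact:sym}, the functor $\LSym_+$ preserves such modules. Thus \eqref{eq:bar} and \ref{fact:aperf} show that $L_{B/A}$ is almost perfect.
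\end{proof}

\begin{proposition}\label{prop:free}
For $(M,\alpha)\in\Der_X$, there is an equivalence, natural in $Y\in\MS_{X/R}$,
\[
\Map_{X/}(X_\alpha,Y)\simeq\Map_{\cat{Q}_X}\big((M,\alpha)^\vee,T_{X/Y}[1]\big).
\]
\end{proposition}

\begin{proof}
Let $y\colon X\to Y$ be the structure map and let $N$ be a connective complex. A point $(B,x)$ and a map $x^*N\to N'$ induce a map $\Spec(B\oplus N')\to X[N]$. Composing with these gives a natural map
\begin{equation}\label{eq:global}
\Map_{X/}(X[N],Y)\longrightarrow\Map_{\cat{E}_X}(N^\vee,y^*\bT_Y).
\end{equation}
If $X$ is affine and truncated and $N$ is bounded, it is an equivalence by the Yoneda lemma. Taking limits over Postnikov towers gives the general affine case. Both sides satisfy Zariski descent on $X$, by Corollary \ref{cor:zariski} and Lemma \ref{lem:glue}. So \eqref{eq:global} is always an equivalence, by \ref{fact:descent}. In particular, our pointwise tangent complex satisfies \eqref{eq:tangent}.

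By definition, $\mathcal{O}_{X_\alpha}$ is the fibre product of $\alpha,0\colon\mathcal{O}_X\to\mathcal{O}_X\oplus M[1]$. Hence
\[
\Map(X_\alpha,Y)\simeq\Map(X,Y)\times_{\Map(X[M[1]],Y)}\Map(X,Y).
\]
This holds on affine opens because $Y$ has deformation theory, and on $X$ by descent.

Take fibres over $y\in\Map(X,Y)$ and use \eqref{eq:global}. We find that $\Map_{X/}(X_\alpha,Y)$ is the space of nullhomotopies of the composite
\[
M^\vee\xrightarrow{\ \alpha^\vee\ }\bT_X[1]\longrightarrow y^*\bT_Y[1].
\]
This is the space of lifts of $\alpha^\vee$ to the fibre $T_{X/Y}[1]$.
\end{proof}

\subsection{Monadicity}
Let $\cat{C}_X\subseteq\cat{D}_X$ consist of the objects $(M,\alpha)^\vee$ with $M$ coherent. For $E\in\cat{Q}_X$ we have
\[
(\cat{C}_X)_{/E}\simeq(\Coh_{X,\geq0}^{\op})_{/E}.
\]
This $\infty$-category is essentially small and has finite coproducts, so it is sifted. For every bounded connective complex $V$ we have
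\begin{equation}\label{eq:dense}
\colim_{D\in(\cat{C}_X)_{/E}}\Omega^\infty D(V)\simeq\Omega^\infty E(V).
\end{equation}
For coherent $V$, this says that a functor is a colimit of corepresentables. The general case follows by filtered colimits and Lemma \ref{lem:coh}.

The functor $E\mapsto\Omega^\infty E|_{\Coh_{X,\geq0}}$ is fully faithful on $\QC^\vee_X$, so it detects colimit diagrams. We conclude that $E$ is the sifted colimit of the objects $D\in(\cat{C}_X)_{/E}$.

\begin{proposition}\label{prop:monadic}
The functor $T_{X/-}[1]\colon\MS_{X/R}\to\cat{Q}_X$ is monadic and preserves sifted colimits. Its left adjoint sends $(M,\alpha)^\vee$ to $X_\alpha$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:prestack}, the source has sifted colimits, and the functor preserves them and is conservative. The objects of $\cat{Q}_X$ at which its left adjoint is defined are therefore closed under sifted colimits. They include $\cat{D}_X$ by Lemma \ref{lem:thick} and Proposition \ref{prop:free}, so they exhaust $\cat{Q}_X$. Now apply the Barr--Beck--Lurie theorem \ref{fact:bb}.
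\end{proof}

\subsection{Base change and the monad}
We identify the monad for all $X$ at once. Let $\cat{B}$ be the $\infty$-category of locally coherent qcqs derived $R$-schemes and laft maps.

\begin{construction}\label{con:family}
Let $\cat{M}\to\cat{B}$ be the $\infty$-category whose objects are formal moduli stacks $X\to Y$ and whose morphisms are commutative squares over maps in $\cat{B}$. Write $Z_{\dR}(A)=Z(A_{\red})$. For $f\colon X'\to X$ in $\cat{B}$, the formal completion is
\[
Y^\wedge_{X'}=Y\times_{Y_{\dR}}X'_{\dR}.
\]
It has deformation theory, and $X'\to Y^\wedge_{X'}$ has tangent complex $T_{X'/Y}$, because $A\mapsto A_{\red}$ inverts nilpotent extensions. Since $X'\to Y$ is laft, $T_{X'/Y}$ is finitary and
\[
(Y^\wedge_{X'})_{\inf}\simeq Y_{\inf}\times_{Y_{\dR}}X'_{\dR}\simeq X'_{\inf}.
\]
So $Y^\wedge_{X'}\in\MS_{X'/R}$ by Proposition \ref{prop:laft}. A map into $Z_{\dR}$ is determined by its restriction to reduced rings. Hence $Y^\wedge_{X'}\to Y$ is a cartesian arrow, and $\cat{M}\to\cat{B}$ is a cartesian fibration.

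The $\infty$-categories $\cat{E}_X$ form a cartesian fibration over $\cat{B}$, with a section $X\mapsto\bT_X[1]$. Let $\cat{Q}\to\cat{B}$ be the $\infty$-category of finitary objects over this section. Its fibres are the $\cat{Q}_X$. It is a cartesian fibration with transition functors
\[
f^\sharp E=f^*E\times_{f^*\bT_X[1]}\bT_{X'}[1].
\]
Here $f^\sharp E$ is finitary, being an extension of $f^*E$ by $T_{X'/X}[1]$. Since $f^*\bT_X=\hom(f^*L_{X/R},-)$, restricting to $\Coh_{X'}$ gives the formula in Theorem \ref{thm:main}(3).

The shifted tangent complex defines a functor $T[1]\colon\cat{M}\to\cat{Q}$ over $\cat{B}$. It preserves cartesian arrows, because
\[
T_{X'/Y}\simeq f^*T_{X/Y}\times_{f^*\bT_X}\bT_{X'}.
\]
\end{construction}

Let $\cat{C}\subseteq\cat{D}\subseteq\cat{Q}$ be the full subcategories spanned by the $\cat{C}_X$ and the $\cat{D}_X$. A morphism $(M',\alpha')^\vee\to(M,\alpha)^\vee$ over $f$ is a map $f^*M\to M'$ compatible with the derivations. The adjunction \eqref{eq:cotsqz} is natural in $X$, so $(\cot\circ\sqz)^{\op}$ is a monad on $\cat{D}$ over $\cat{B}$.

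\begin{lemma}\label{lem:unique}
Let $\cat{B}'\to\cat{B}$ be a functor sending every arrow to an affine morphism, and denote pullback to $\cat{B}'$ by a prime. A monad on $\cat{D}'$ over $\cat{B}'$ has at most one extension, up to contractible choice, to a monad on $\cat{Q}'$ over $\cat{B}'$ which preserves sifted colimits in each fibre.
\end{lemma}

\begin{proof}
Let $E\in\cat{Q}'$ lie over $X$. We claim that $(\cat{C}_X)_{/E}\to\cat{C}'_{/E}$ is cofinal. Fix $z\colon(N,\beta)^\vee\to E$ in $\cat{C}'_{/E}$, lying over $f\colon X'\to X$. As $f$ is affine, $V=f_*N$ is bounded and connective, and $z$ gives a point of $\Omega^\infty E(V)$. The space of factorisations of $z$ through a given $D\to E$ in $(\cat{C}_X)_{/E}$ is the fibre of
\[
\Omega^\infty D(V)\longrightarrow\Omega^\infty E(V)
\]
over this point. The colimit of these spaces over $D$ is contractible by \eqref{eq:dense}. This proves the claim.

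Let $F$ be an endofunctor of $\cat{Q}'$ over $\cat{B}'$ preserving sifted colimits in each fibre. Then $F(E)$ is the colimit of the $F(D)$ in its fibre. In a cartesian fibration, colimits in the fibres are relative colimits. So $F$ is a left Kan extension of $F|_{\cat{C}'}$ relative to $\cat{B}'$, and hence also of $F|_{\cat{D}'}$ \cite[4.3.2.8]{HTT}.

Restriction to $\cat{D}'$ is therefore fully faithful on such endofunctors \cite[4.3.2.17]{HTT}. It is monoidal on those which preserve $\cat{D}'$. Passing to algebra objects gives the result.
\end{proof}

\begin{remark}
The functor $f^\sharp$ need not carry $\cat{D}_X$ into $\cat{D}_{X'}$, since $L_{X'/X}[-1]$ need not be connective. Our argument does not require it to.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:monadic}, Construction \ref{con:family} and \ref{fact:rel}, the functor $T[1]\colon\cat{M}\to\cat{Q}$ has a left adjoint relative to $\cat{B}$. Let $\Lie$ be the resulting monad on $\cat{Q}$. It preserves sifted colimits in each fibre.

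The left adjoint carries $\cat{D}$ into the full subcategory of thickenings. On that subcategory $T[1]$ is $\cot(-)^\vee$, which takes values in $\cat{D}$. So the adjunction restricts to these two full subcategories. By uniqueness of adjoints, the restriction is the adjunction \eqref{eq:cotsqz}. Thus $\Lie$ extends $(\cot\circ\sqz)^{\op}$ as a monad over $\cat{B}$.

Lemma \ref{lem:unique} with $\cat{B}'$ a point now proves (1). It also identifies the fibre of $\Lie$ at $X$ with the partition Lie algebroid monad, so (2) is Proposition \ref{prop:monadic}.

For (3), consider the comparison functor $\cat{M}\to\mathrm{Alg}_{\Lie}(\cat{Q})$ over $\cat{B}$. It is an equivalence on fibres by (2). A map of algebras is cartesian if its underlying map in $\cat{Q}$ is, because mapping spaces of algebras are totalisations of mapping spaces in $\cat{Q}$. So the comparison functor preserves cartesian arrows, and it is an equivalence of cartesian fibrations. This gives the asserted naturality, with the formula for $f^\sharp$ from Construction \ref{con:family}.

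Finally, base change on affine schemes is characterised in \cite[Section 3.2]{BMN} through the extension of $(\cot\circ\sqz)^{\op}$ to a relative monad preserving sifted colimits in each fibre. By Lemma \ref{lem:unique}, applied to the affine schemes in $\cat{B}$, that monad is the restriction of ours.
\end{proof}

\appendix

\section{Standard facts}\label{app:facts}

Besides the basic formalism of $\infty$-categories, derived schemes and cotangent complexes, we use the following.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{fact:hurewicz} Let $A'\to A$ be a map of animated rings with $k$-connective fibre $J$, where $k\geq0$. Then $L_{A/A'}$ is $(k+1)$-connective, and the universal derivation induces an isomorphism $\pi_0A\otimes_{\pi_0A'}\pi_kJ\cong\pi_{k+1}L_{A/A'}$ \cite[25.3.6.1]{SAG}.

\item\label{fact:sym} For a cofibre sequence $M'\to M\to M''$ of connective modules, $\LSym^r(M)$ has a functorial finite filtration with graded pieces $\LSym^i(M')\otimes\LSym^{r-i}(M'')$. Let $r\geq1$ and let $M$ be $d$-connective with $d\geq0$. Then $\LSym^r(M)$ is $d$-connective, and it is $r$-connective if $d\geq1$. It is almost perfect if $M$ is \cite[\S\S25.2.4--25.2.5]{SAG}.

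\item\label{fact:aperf} Connective almost perfect modules are closed under geometric realisations \cite[7.2.4.11]{HA}.

\item\label{fact:qc} Let $X$ be a qcqs derived scheme. Then $\QC_{X,\geq0}$ is compactly generated by its perfect objects \cite[9.6.1.2]{SAG}. For a map $f$ of qcqs derived schemes, $f_*$ preserves colimits, is left $t$-exact and is right $t$-exact up to a shift. It satisfies base change \cite[\S\S2.5, 3.4.2]{SAG}.

\item\label{fact:descent} A presheaf on qcqs derived schemes is a Zariski sheaf if it sends $\emptyset$ to the terminal object and Mayer--Vietoris squares to pullbacks. Sheaves on affine derived schemes extend to sheaves on derived schemes by right Kan extension. A property of quasi-compact opens of a qcqs scheme holds for all of them if it holds for affine opens and passes from $U$, $V$ and $U\cap V$ to $U\cup V$. (Induct on the size of an affine cover, treating separated opens first.)

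\item\label{fact:bb} A conservative right adjoint is monadic if its source has geometric realisations and it preserves them \cite[4.7.3.5]{HA}.

\item\label{fact:rel} A map of cartesian fibrations has a relative left adjoint if it preserves cartesian arrows and has a left adjoint on each fibre \cite[7.3.2.6]{HA}.
\end{enumerate}

\section{Pro-coherent sheaves on schemes}\label{app:procoh}

We compare the pointwise and global descriptions of pro-coherent sheaves. Write $\QC^b_X$ for the bounded quasi-coherent complexes on $X$.

\begin{lemma}\label{lem:glue}
For a qcqs derived $R$-scheme $X$, the functor $E\mapsto(E\circ x_*)_x$ is an equivalence
\[
\Fun^{\mathrm{ex}}(\QC^b_X,\Sp)\simeq\cat{E}_X.
\]
It identifies $f^*$ with precomposition by $f_*$, and finitary functors with pointwise finitary objects. Moreover, $X\mapsto\cat{E}_X$ is a Zariski sheaf.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\cat{F}_X$. By \ref{fact:qc}, precomposition with $f_*$ makes it a presheaf on qcqs derived schemes.

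Let $X=U\cup V$ with $U$ and $V$ quasi-compact, and put $W=U\cap V$. We claim that $\cat{F}_X\to\cat{F}_U\times_{\cat{F}_W}\cat{F}_V$ has the inverse
\begin{equation}\label{eq:MV}
(E_U,E_V,E_W)\longmapsto\big(M\mapsto E_U(M|_U)\times_{E_W(M|_W)}E_V(M|_V)\big).
\end{equation}
One composite is the identity by the Mayer--Vietoris square of $M$. For the other, let $M$ be the direct image of $N\in\QC^b_U$. Then $M|_V$ is the direct image of $N|_W$, so $E_V(M|_V)\simeq E_W(M|_W)$, and \eqref{eq:MV} returns $E_U(N)$. The same argument applies to $V$ and $W$. Thus $\cat{F}$ is a Zariski sheaf.

A module with homotopy in degrees $[a,b]$ is the same thing over $B$ and over $\tau_{\leq n}B$ once $n\geq b-a$. So
\[
\cat{F}_{\Spec B}\simeq\lim_n\cat{E}_{\tau_{\leq n}B}\simeq\cat{E}_{\Spec B},
\]
and this equivalence matches the two notions of finitary object. The first assertion now follows from \ref{fact:descent}.

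If $E$ is finitary, then so is each $E\circ x_*$, by \ref{fact:qc}. The converse follows from the affine case, using \eqref{eq:MV} and \ref{fact:descent}.
\end{proof}

\begin{lemma}\label{lem:coh}
Let $X$ be locally coherent and qcqs. Then $\QC_X^{[a,b]}\simeq\Ind(\Coh_X^{[a,b]})$ for all integers $a\leq b$. Restriction identifies the finitary objects of $\cat{E}_X$ with $\Ind(\Coh_X^{\op})$. If $E$ is finitary and $G\in\cat{E}_X$ is arbitrary, then
\[
\Map(E,G)\simeq\Map(E|_{\Coh_X},G|_{\Coh_X}).
\]
\end{lemma}

\begin{proof}
Coherent complexes are compact in $\QC^{[a,b]}_X$, since they are almost perfect and $X$ is qcqs. By \ref{fact:qc}, every object is a filtered colimit of truncations of $a$-connective perfect complexes. These truncations are coherent because $X$ is locally coherent. This proves the first claim.

So a functor on $\QC^{[a,b]}_X$ preserves filtered colimits exactly when it is left Kan extended from $\Coh^{[a,b]}_X$. Take the limit over all intervals. This gives the formula for mapping spaces. It also identifies functors on $\Coh_X$ with functors on $\QC^b_X$ preserving uniformly bounded filtered colimits. Exact functors correspond to exact functors, since every map in $\QC^b_X$ is a uniformly bounded filtered colimit of maps in $\Coh_X$.
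\end{proof}

\end{document}
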